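\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\pt}{p_{\rm T}}
\newcommand{\kt}{k_{\rm T}}
\newcommand{\shat}{\hat s}
\newcommand{\msb}{\overline{\rm MS}}

\begin{document}

\begin{center}
{\large\bf Measuring the Polarized Gluon Distribution of the Proton\\
in Photoproduction with an Isolated Incoming Photon}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Photoproduction probes the gluon polarization at leading order, but the
predictions involve the spin-dependent parton distributions of the photon,
which have never been measured. Starting from standard collinear
factorization and infrared power counting, we show that a smooth veto on
hadronic energy around the incoming photon removes these distributions at
leading twist, at every order in $\alpha_s$. The direct cross section then
becomes an observable. For a narrow veto cone the next-to-leading order
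effect of the veto is found in closed form for jets and heavy quarks. An
angular weight is also constructed that makes the leading order two-jet
helicity difference proportional to the gluon distribution alone.
\end{abstract}

\section{Introduction}

Data from polarized proton collisions favor a positive gluon helicity
distribution $\Delta g$ at intermediate momentum fractions~\cite{DSSV}.
Photoproduction offers an independent measurement, since $\Delta g$ enters
the Born cross section through photon--gluon fusion. Keller and
Owens~\cite{KO} studied jets and heavy quarks at leading order (LO). They
found that the gluon terms of the direct and resolved two-jet cross sections
have opposite signs. For $E_\gamma=200$~GeV and $\pt>3$~GeV, their smallest
and largest gluon polarizations give direct asymmetries of $7.8\%$ and
$-36.0\%$, but total asymmetries of only $5.3\%$ and $-10.1\%$. They
concluded that the direct contribution should be separated, by tagging the
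photon remnant or by a cut on the momentum fraction $x_\gamma$.

Next-to-leading order (NLO) corrections are now known for polarized
jet~\cite{dFF} and heavy quark~\cite{BS,RSS} photoproduction. At this order
the direct and resolved terms each depend on the factorization scale and
scheme, and only their sum is physical. Predictions therefore use models for
the polarized photon, usually the two extreme scenarios of Ref.~\cite{SV96}.
The standard selection is $x_\gamma^{\rm obs}>0.75$, with
$x_\gamma^{\rm obs}$ computed from the jets~\cite{ZEUS}. It brings the two
scenarios close together~\cite{SV97,Chu}, but a resolved term of leading
twist survives. Multivariate classifiers have also been proposed~\cite{ML}.
A recent analysis of photon structure stresses that the usual selections
give enriched samples and never pure ones~\cite{BKMN}.

In this paper a selection is given for which the separation is complete at
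leading twist. It adapts the smooth cone that Frixione introduced to remove
fragmentation from the production of an outgoing photon~\cite{Fri}. Here the
cone is placed around the incoming photon. We know of no earlier use of this
idea to eliminate the resolved contribution. The resulting asymmetry
contains no nonperturbative distribution other than those of the proton.

The veto is defined in Section~2, where the result is derived to all orders.
In Section~3 the calculable functions that replace the photon distributions
are obtained, and the limits of the method are discussed. Jets are treated
in Section~4 and heavy quarks in Section~5. Section~6 contains the
conclusions.

\section{Isolation of the incoming photon}

The photon is real, with known momentum $q$, and the proton has momentum
$p$. The proton mass is neglected and the lowest order in $\alpha$ is kept.
For each outgoing particle define
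\begin{equation}
z_i=\frac{k_i\cdot p}{q\cdot p},\qquad \kappa_i=\frac{k_{{\rm T}i}}{z_i}.
\end{equation}
Both variables are invariant under boosts along the beam, and $\sum_i z_i=1$.
A massless particle at an angle $\theta_i$ from the photon has
$\kappa_i=2E_\gamma\tan(\theta_i/2)$. The momentum fraction inside a cone of
size $\kappa$ around the photon is
\begin{equation}
Z(\kappa)=1-\sum_{\kappa_i>\kappa}z_i .
\label{eq:Z}
\end{equation}
Choose a cone size $\kappa_0$, an exponent $r>0$, and a resolution
$\kappa_c<\kappa_0$. An event is accepted if
\begin{equation}
Z(\kappa)\le\left(\frac{\kappa}{\kappa_0}\right)^{r}
\quad\mbox{for all }\kappa\ge\kappa_c .
\label{eq:veto}
\end{equation}
The condition is empty for $\kappa\ge\kappa_0$. Put
$\delta=(\kappa_c/\kappa_0)^r$, and let $V_\delta$ be one for accepted events
and zero otherwise. The ideal veto $V_0$ imposes Eq.~(\ref{eq:veto}) for all
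$\kappa>0$.

For $\delta>0$, only particles with $\kappa_i>\kappa_c$ have to be detected.
The function $Z$ in this range is unchanged by soft emission, by collinear
splitting, and by emission along either beam. Thus $V_\delta$ is an ordinary
infrared safe selection.

Let $F$ be a bounded, infrared safe measurement function that requires two
jets, or two heavy quarks, with $\pt>p_{\rm T\min}\ge\kappa_0$. All direct
Born events then pass the veto, because $\kappa_i\ge k_{{\rm T}i}$. We write
$\Delta\sigma=(\sigma^{++}-\sigma^{+-})/2$. The derivation uses three inputs,
which are not proved here.

\medskip\noindent
(A) {\em Factorization}~\cite{CSS}, in the form used for all jet
calculations in photoproduction. At leading twist, for an infrared safe
function $W$,
\begin{equation}
\Delta\sigma[W]=\sum_b\int dx_p\,\Delta f_{b/p}(x_p)
\Big\{\Delta\hat\sigma_{\gamma b}[W]
+\sum_a\int_0^1 dx_\gamma\,\Delta f_{a/\gamma}(x_\gamma)\,
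\Delta\hat\sigma_{ab}[W]\Big\}.
\label{eq:fact}
\end{equation}
The first term is the direct and the second the resolved contribution.
Collinear poles have been subtracted from the $\Delta\hat\sigma$.

\medskip\noindent
(B) {\em Infrared power counting}~\cite{CSS,Ste}. At fixed order, soft and
collinear singularities are at most logarithmic. In a leading region, each
collinear subgraph joins the hard subgraph through one physically polarized
line. It joins the soft subgraph only through gluons, which couple eikonally
to its total color. A soft quark line or a non-eikonal coupling suppresses
the cross section by at least one power of the soft momentum fraction.

\medskip\noindent
(C) {\em Integrability}. Near $x=1$,
$|\Delta f_{a/\gamma}(x)|\le{\rm const}\times(1-x)^{-\beta}$ for some
$0\le\beta<1$. This allows any power of $\ln(1-x)$. Nothing else is assumed
about the photon.

\medskip
The main result is that, at each order in $\alpha_s$, the direct coefficient
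has a finite limit $\Delta\hat\sigma_{\gamma b}[FV_0]$ as $\delta\to0$, and
\begin{equation}
\Delta\sigma[FV_\delta]=\sum_b\int dx_p\,\Delta f_{b/p}(x_p)\,
\Delta\hat\sigma_{\gamma b}[FV_0]
+O\big(\delta^{\eta}\ln^m\delta\big),
\label{eq:main}
\end{equation}
where $\eta=\min(1-\beta,\,2/r)$ and the integer $m$ depends on the order.
The same statement holds for the unpolarized cross section, since the
argument applies to each helicity configuration.

First, the resolved contribution is considered. If the incoming parton has
momentum $x_\gamma q$, the outgoing partons satisfy $\sum z_i=x_\gamma$.
Since $z_i\ge0$, Eq.~(\ref{eq:Z}) gives $Z(\kappa_c)\ge1-x_\gamma$. In the
collinear counterterms the incoming fraction is at most $x_\gamma$, so the
same inequality holds. But the veto requires $Z(\kappa_c)\le\delta$.
Therefore, exactly and to all orders,
\begin{equation}
\Delta\hat\sigma_{ab}[FV_\delta]=0\qquad\mbox{for }x_\gamma<1-\delta .
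\label{eq:support}
\end{equation}
By (B), on the remaining interval the coefficient grows at most like a power
of $\ln\delta$ and has at most logarithmic singularities in $x_\gamma$. By
(C), the resolved term is then $O(\delta^{1-\beta}\ln^m\delta)$.

Second, the direct contribution must be shown to converge. Halve $\kappa_c$,
so that $\delta$ becomes $\delta'=2^{-r}\delta$, and let
$G=V_\delta-V_{\delta'}$. An event with $G=1$ satisfies Eq.~(\ref{eq:veto})
for $\kappa\ge\kappa_c$ and violates it somewhere between $\kappa_c/2$ and
$\kappa_c$. Since $Z$ is nondecreasing,
\begin{equation}
\delta'<Z(\kappa_c)\le\delta .
\end{equation}
Such an event must have real radiation with momentum fraction of order
$\delta$ inside the cone $\kappa_c$. We estimate its weight in each leading
region, omitting logarithms.

A preliminary bound is needed. Suppose that the photon turns into a
collinear subgraph, which sends one parton into the hard process and leaves
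a remnant with total fraction less than $\zeta\ll1$. All remnant partons are
then soft compared with the active one. If they were attached only by
eikonal gluons, the collinear subgraph would reduce to a transition from a
photon to a single quark or gluon. This is forbidden by color conservation.
A soft quark line or a non-eikonal coupling is therefore required, and by
(B) the weight is $O(\zeta)$. The collinear poles of this subgraph are
removed by the counterterms in (A), which leaves logarithms.

There are now three possibilities.

(i) The photon enters the hard subgraph itself. The radiation in the cone is
then emitted by eikonal lines along the hard outgoing partons and the
proton. The photon has no such line, so the emission density is not singular
in its direction. The weight is proportional to the area of the cone and is
$O(\kappa_c^2/\pt^2)$.

(ii) The photon leaves a remnant with fraction of order $\delta$ or less. By
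the preliminary bound the weight is $O(\delta)$.

(iii) The photon leaves a remnant with fraction much larger than $\delta$.
The veto forces the energetic part of it to some scale
$\kappa\sim\lambda>\kappa_c$, where it may carry at most
$\min[1,(\lambda/\kappa_0)^r]$. By the preliminary bound, this is also its
weight per unit $\ln\lambda$. The radiation inside the cone is softer and
closer to the axis. It comes from eikonal lines at a distance of order
$\lambda$ or more, which gives an area factor $\kappa_c^2/\lambda^2$. The
total is at most of order
\begin{equation}
\int_{\kappa_c}^{\pt}\frac{d\lambda}{\lambda}\,
\min\!\Big[1,\Big(\frac{\lambda}{\kappa_0}\Big)^r\Big]
\frac{\kappa_c^2}{\lambda^2}
=O\Big(\delta+\frac{\kappa_c^2}{\kappa_0^2}\Big),
\end{equation}
with one more logarithm if $r=2$.

Radiation at an intermediate scale $\lambda'$ does not change these bounds,
because the area factors multiply:
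$(\kappa_c/\lambda')^2(\lambda'/\lambda)^2=\kappa_c^2/\lambda^2$. Hence
\begin{equation}
\Delta\hat\sigma_{\gamma b}[FG]
=O\big((\delta+\delta^{2/r})\ln^m\delta\big).
\end{equation}
These differences can be summed over repeated halvings of $\kappa_c$, and
the sum obeys the same bound. This gives Eq.~(\ref{eq:main}).

The sum in Eq.~(\ref{eq:fact}) does not depend on the photon factorization
scale or scheme. The resolved term tends to zero in every scheme that
respects (C). The limiting direct term is therefore independent of both by
itself.

\section{Distribution functions of the isolated photon}

For any $\kappa_0\le p_{\rm T\min}$, the NLO cross section can be obtained
from a direct calculation such as that of Ref.~\cite{dFF} by including $V_0$
in the measurement function. The counterterms collinear to the photon then
have zero weight. They are not needed, because the accepted part of the
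$\gamma\to q\bar q$ singularity is finite:
\begin{equation}
\int_0^{\kappa_0^2}\frac{d\kappa^2}{\kappa^2}
\int_0^{(\kappa/\kappa_0)^r}dz=\frac2r .
\end{equation}

For $\kappa_0\ll\pt$ the effect of the veto can be found analytically. The
method is the small cone expansion used for outgoing photons~\cite{GV,BFX}.
We start from the direct $\msb$ cross section without a veto and subtract
the part weighted by $1-V_0$. This weight vanishes for direct Born
kinematics. Only the real emission and the counterterm collinear to the
photon contribute. At most one of the three outgoing partons can lie in the
cone, and the event is rejected if that parton has $z>(\kappa/\kappa_0)^r$.
Equivalently,
\begin{equation}
\kt<k_0=\kappa_0\,z^{1+1/r}.
\label{eq:k0}
\end{equation}

If the parton is a gluon, there is no collinear singularity. The relative
emission density is bounded by a constant times
$\alpha_s\,dz\,d^2\kappa/(z\pt^2)$, and
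\begin{equation}
\int_{\kappa<\kappa_0}d^2\kappa\int_{(\kappa/\kappa_0)^r}^1\frac{dz}{z}
=\frac{\pi r\kappa_0^2}{2}.
\label{eq:area}
\end{equation}
The contribution is suppressed by $\kappa_0^2/\pt^2$.

If the parton is an antiquark or a quark, the leading term comes from
$\gamma\to q\bar q$. Its partner enters the Born subprocess with $x=1-z$. In
$4-2\epsilon$ dimensions the polarized splitting function is proportional to
$2x-1-2\epsilon(1-x)$, with the treatment of $\gamma_5$ in
Ref.~\cite{Vog}. Put $c_q=(\alpha/2\pi)N_ce_q^2$. The Born cross section is
multiplied by
\begin{multline}
c_q\frac{(e^{\gamma_E}\mu^2)^\epsilon}{\Gamma(1-\epsilon)}
\int_0^{k_0^2}\frac{d\kt^2}{(\kt^2)^{1+\epsilon}}
\big[2x-1-2\epsilon(1-x)\big]\\
=c_q\Big[(2x-1)\Big(-\frac1\epsilon+\ln\frac{k_0^2}{\mu^2}\Big)
+2(1-x)\Big]+O(\epsilon).
\end{multline}
The counterterm has $1-V_0=1$ and removes the pole. Subtracting what remains
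gives
\begin{equation}
\Delta\sigma[FV_0]=\Delta\sigma^{\rm NLO}_{\rm dir}[F]
+\sum_{a=q,\bar q}\sum_b\int dx_\gamma\,dx_p\,
\Delta B_a(x_\gamma)\,\Delta f_{b/p}(x_p)\,\Delta\hat\sigma^{(0)}_{ab}[F],
\label{eq:nlo}
\end{equation}
where $\Delta B_{\bar q}=\Delta B_q$ and
\begin{equation}
\Delta B_q(x)=c_q\left[(2x-1)\ln\frac{\mu^2}{\kappa_0^2(1-x)^{2+2/r}}
-2(1-x)\right].
\label{eq:DB}
\end{equation}
The neglected terms at this order are at most of relative size
$\alpha_s\kappa_0/\pt$, up to logarithms. The unpolarized splitting function
$1-2x(1-x)/(1-\epsilon)$ gives in the same way
\begin{equation}
B_q(x)=c_q\left[\big(x^2+(1-x)^2\big)
\ln\frac{\mu^2}{\kappa_0^2(1-x)^{2+2/r}}-2x(1-x)\right].
\end{equation}
These functions take the place of the photon distributions and contain no
adjustable hadronic input. Their dependence on $\mu$ cancels that of the
direct term on the photon factorization scale.

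Equation~(\ref{eq:DB}) can be checked in four dimensions with a quark mass
$m_q$. A photon of positive helicity yields quarks of positive and negative
helicity with densities
\begin{equation}
\frac{dq_+}{d\kt^2}=c_q\frac{x^2\kt^2+m_q^2}{(\kt^2+m_q^2)^2},\qquad
\frac{dq_-}{d\kt^2}=c_q\frac{(1-x)^2\kt^2}{(\kt^2+m_q^2)^2}.
\label{eq:hel}
\end{equation}
Without a veto the $\msb$ helicity distribution is
$c_q(2x-1)\ln(\mu^2/m_q^2)$~\cite{Buza}. Subtracting the integral of
$q_+-q_-$ over $\kt<k_0$ leaves
\begin{equation}
\Delta B_q(x)=c_q\left[(2x-1)\ln\frac{\mu^2}{k_0^2+m_q^2}
-2(1-x)\frac{k_0^2}{k_0^2+m_q^2}\right].
\end{equation}
This reproduces Eq.~(\ref{eq:DB}) for $m_q\to0$ and extends it to a massive
remnant. As a second check, replace $k_0$ by a constant and set $m_q=0$. The
first moment is then $-c_q$, the anomaly term of Ref.~\cite{CCM} with the
color factor of a photon. For the actual veto, the first moment of
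Eq.~(\ref{eq:DB}) is $c_q/r$.

With a finite resolution, an event is rejected only if $z>\delta$ in addition
to Eq.~(\ref{eq:k0}). In Eq.~(\ref{eq:nlo}) one then replaces
\begin{equation}
\Delta B_a(x)\;\to\;\theta(1-\delta-x)\,\Delta B_a(x)
+\theta(x-1+\delta)\,\Delta f_{a/\gamma}(x),
\label{eq:fin}
\end{equation}
and includes $a=g$ with $\Delta B_g=0$. The LO positivity bounds
$|\Delta f|\le f$ and $|\Delta\hat\sigma^{(0)}|\le\hat\sigma^{(0)}$ limit the
second term by the unpolarized resolved cross section from
$x_\gamma>1-\delta$.

Equation~(\ref{eq:main}) is a leading twist statement: the hard scales are
taken large before $\delta$ is taken small. The limit on $\delta$ at finite
$\kappa_0$ can be estimated, although the estimate is not a derivation. The
smallest transverse momentum resolved by the veto is
$\delta\kappa_c=\kappa_0\delta^{1+1/r}$. It reaches a hadronic scale
$\Lambda$ at
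\begin{equation}
\delta_*\sim(\Lambda/\kappa_0)^{r/(r+1)} .
\end{equation}
For $\beta=0$, Eq.~(\ref{eq:main}) then suggests corrections of order
$(\Lambda/\kappa_0)^{\min(r,2)/(r+1)}$. The best power is $2/3$, at $r=2$.
For $\Lambda=0.3$~GeV and $\kappa_0=5$~GeV one finds $\delta_*\approx0.15$,
compared with the conventional window of $0.25$. The practical gain is thus
modest at low $\pt$. With $\kappa_0\propto\pt$ the window shrinks as a power
of $\pt$, whereas a fixed cut on $x_\gamma^{\rm obs}$ leaves it unchanged.

\section{Two--jet production}

The Born term of Eq.~(\ref{eq:main}) is the direct cross section. The direct
asymmetries of Ref.~\cite{KO} are therefore the LO asymmetries of a physical
observable. The resolved gluon term that opposed them is replaced by the
calculable $O(\alpha_s)$ correction in Eq.~(\ref{eq:nlo}).

Let $Y=|y_1-y_2|$ be the rapidity separation of the jets, and define
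\begin{equation}
w=\frac{\hat t\hat u}{\shat^2}=\frac{\pt^2}{\shat}=\frac1{4\cosh^2(Y/2)} .
\end{equation}

First, the loss of direct events through soft radiation is considered. With
$\vec\kappa=\vec k_{\rm T}/z$ and color charges $T_i$, the emission
probability is
\begin{equation}
dP=\frac{\alpha_s}{\pi^2}\frac{dz}{z}\,d^2\kappa\sum_{i<j}(-T_i\cdot T_j)
\frac{(\vec\kappa_i-\vec\kappa_j)^2}
{(\vec\kappa-\vec\kappa_i)^2(\vec\kappa-\vec\kappa_j)^2}.
\label{eq:eik}
\end{equation}
The parton from the proton is at $\kappa_i=\infty$. The jets are at
$\vec p_{\rm T}/z_1$ and $-\vec p_{\rm T}/z_2$, with $z_1+z_2=1$ and
$z_1z_2=w$. For $\gamma g\to q\bar q$ the color factors are $N_c/2$ for each
quark--gluon pair and $-1/(2N_c)$ for the $q\bar q$ pair. Setting
$\vec\kappa=0$ in the sum and using Eq.~(\ref{eq:area}) gives
\begin{equation}
P_{\rm loss}=\frac{r\alpha_s}{2\pi}\frac{\kappa_0^2}{\pt^2}
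\left[\frac{N_c}{2}(1-2w)-\frac1{2N_c}\right].
\end{equation}
Non-eikonal emission adds terms of the same power that stay bounded as $r$
grows. For $\alpha_s=0.2$, $r=2$, $\kappa_0=\pt/2$ and $Y=0$, the eikonal
loss is $0.9\%$. It does not depend on the helicities.

This explains why the usual cut cannot simply be tightened. The condition
$x_\gamma^{\rm obs}>1-\delta$ also implies Eq.~(\ref{eq:support}), but it
rejects gluons with $z>\delta$ at all angles outside the jets. The range
$\pt<\kappa<\pt/\sqrt z$ in Eq.~(\ref{eq:eik}) alone removes a fraction
$(\alpha_sC_b/2\pi)\ln^2\delta$, where $C_b$ is the Casimir of the parton
from the proton. That cut has no limit as $\delta\to0$ at fixed order.

Second, the quark background is studied. The Born cross sections can be
written
\begin{equation}
\frac{d\Delta\sigma}{dx_\gamma\,dx_p\,dY}=\frac{\pi}{\shat}\sum_{a,b}
\Delta f_{a/\gamma}(x_\gamma)\,\Delta f_{b/p}(x_p)\,\Delta\omega_{ab}(w),
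\end{equation}
where $\shat=x_\gamma x_ps$ and the direct term has
$\Delta f_{\gamma/\gamma}=\delta(1-x_\gamma)$. The function $\Delta\omega$ is
$w$ times the helicity difference matrix element~\cite{BMS,GW}, summed over
$\hat t\leftrightarrow\hat u$. Table~1 lists the functions needed for
Eq.~(\ref{eq:nlo}). They follow from $\hat t=-z_1\shat$,
$\hat u=-z_2\shat$, $1/z_1+1/z_2=1/w$ and $z_1^2+z_2^2=1-2w$.

Stratmann and Vogelsang noted that the $qq'$ and $qg$ entries are exactly
proportional~\cite{SV99}. The direct process $\gamma q\to gq$ has the same
shape, $1-w$, while photon--gluon fusion does not. One weight therefore
removes all three. For $0<Y<Y_0$ put $T=\tanh(Y_0/2)$ and
\begin{equation}
I_1=\int_0^{Y_0}w\,dY=\frac T2,\qquad
I_2=\int_0^{Y_0}w^2\,dY=\frac18\Big(T-\frac{T^3}{3}\Big).
\end{equation}
The weight
\begin{equation}
h(Y)=w-\frac{I_1-I_2}{Y_0-I_1}
\end{equation}
satisfies
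\begin{equation}
\int_0^{Y_0}h\,(1-w)\,dY=0,\qquad
N\equiv\int_0^{Y_0}h\,w\,dY=\frac{Y_0I_2-I_1^2}{Y_0-I_1}>0 .
\end{equation}
Positivity of $N$ follows from the Schwarz inequality.

Select jets with pair mass above $M_0$ and with $Y<Y_0$, and choose scales
that do not depend on $Y$. Since $-2(1-2w)=-2(1-w)+2w$, the isolated cross
section at LO obeys
\begin{equation}
\int_0^{Y_0}dY\,h(Y)\frac{d\Delta\sigma}{dx_p\,dY}
=\frac{2\pi\alpha\alpha_s}{x_ps}\,N\sum_qe_q^2\;\Delta g(x_p),
\qquad x_ps>M_0^2 .
\label{eq:proj}
\end{equation}
No quark distribution appears.

At NLO, the only term containing both $\Delta B$ and $\Delta g$ is
$qg\to qg$, which the weight removes. The coefficient of $\Delta g$ in the
weighted cross section is thus independent of $\kappa_0$ and $r$, up to
powers of $\kappa_0/\pt$. It equals the weighted direct $\msb$ coefficient.
The cancellation holds for an arbitrary quark distribution of the photon. It
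therefore also removes the term $\Delta f_{q/\gamma}\,\Delta g$ that a finite
resolution leaves in Eq.~(\ref{eq:fin}).

The weight is statistically expensive. For events uniform in $Y$, the
significance of the gluon term is proportional to $N/(\int h^2dY)^{1/2}$ with
the weight and to $\int(1-2w)\,dY/\sqrt{Y_0}$ without it. At $Y_0=3$ these
are $0.139$ and $1.21$. The same cancellation can magnify radiative
corrections. Equation~(\ref{eq:proj}) is best used as a check of the
unweighted measurement.

\section{Heavy quark production}

Equations~(\ref{eq:main}) and (\ref{eq:nlo}) also apply to a pair $Q\bar Q$
of mass $m_Q$ when both quarks have $\pt>p_{\rm T\min}$. The Born term is
$\gamma g\to Q\bar Q$. The resolved process $gg\to Q\bar Q$, which involves
the unknown gluon polarization of the photon, drops out with the rest of the
resolved term.

At NLO the sum in Eq.~(\ref{eq:nlo}) contains only the annihilation of light
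quarks:
\begin{multline}
\Delta\sigma[FV_0]=\Delta\sigma^{\rm NLO}_{\rm dir}[F]
-\sum_q\int dx_\gamma\,dx_p\,\Delta B_q(x_\gamma)\,
\big[\Delta q+\Delta\bar q\big](x_p)\\
\times\int d\hat t\;F\,\frac{4\pi\alpha_s^2}{9\shat^2}
\left[1-\frac{2\pt^2}{\shat}\right].
\label{eq:hq}
\end{multline}
Here $\Delta\hat\sigma=-\hat\sigma$ for $q\bar q\to Q\bar Q$ has been used.
The bracket is the usual factor
$[(\hat t-m_Q^2)^2+(\hat u-m_Q^2)^2+2m_Q^2\shat]/\shat^2$, simplified with
$(\hat t-m_Q^2)(\hat u-m_Q^2)=\shat(\pt^2+m_Q^2)$.

The added term does not contain $\Delta g$. Up to powers of $\kappa_0/\pt$,
the coefficient of $\Delta g$ in the isolated cross section is the known
direct NLO coefficient~\cite{BS,RSS}. No angular weight is needed in this
case.

\section{Conclusions}

A smooth veto around the incoming photon makes the direct contribution to
polarized photoproduction an observable. Given standard factorization and
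power counting, the cross section is finite at every order in $\alpha_s$ and
contains no parton distributions of the photon at leading twist. The
separation proposed at LO in Ref.~\cite{KO} thus extends to all orders, and
the model dependence of the existing NLO predictions is removed at this
twist.

For a narrow cone, the NLO asymmetries for jets and heavy quarks follow from
the known direct cross sections and the explicit functions $\Delta B_q$ and
$B_q$. Soft radiation removes only a fraction of order
$\alpha_s\kappa_0^2/\pt^2$ of the direct events. For jets, an angular weight
also cancels the direct quark term and the resolved quark--gluon term.

The power corrections have only been estimated, and they are likely to be
sizable at the lowest jet momenta. Their size for a given detector will have
to be determined by a numerical study, which has not been made here.

\begin{table}[h]
\centering
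\renewcommand{\arraystretch}{1.5}
\small
\begin{tabular}{|l|l|l|}\hline
process & $\Delta|M|^2$ & $\Delta\omega$\\ \hline\hline
$\gamma g\to q\bar q$ & $-\frac{t^2+u^2}{tu}$ & $-2(1-2w)$\\ \hline
$\gamma q\to gq$ & $-\frac83\frac{s^2-u^2}{su}$ & $\frac83(1-w)$\\
\hline\hline
$qg\to qg$ & $\frac{s^2-u^2}{t^2}-\frac49\frac{s^2-u^2}{su}$ &
$\frac{22}{9}(1-w)$\\ \hline
$qq'\to qq'$ & $\frac49\frac{s^2-u^2}{t^2}$ & $\frac89(1-w)$\\ \hline
$qq\to qq$ &
$\frac49\big(\frac{s^2-u^2}{t^2}+\frac{s^2-t^2}{u^2}\big)
-\frac8{27}\frac{s^2}{tu}$ & $\frac89(1-w)-\frac8{27}$\\ \hline
$q\bar q\to q\bar q$ &
$\frac49\big(\frac{s^2-u^2}{t^2}-\frac{t^2+u^2}{s^2}\big)
+\frac8{27}\frac{u^2}{st}$ &
$\frac89(1-2w+2w^2)-\frac8{27}(1-3w)$\\ \hline
$q\bar q\to q'\bar q'$ & $-\frac49\frac{t^2+u^2}{s^2}$ &
$-\frac89w(1-2w)$\\ \hline
$q\bar q\to gg$ &
$-\frac{32}{27}\frac{t^2+u^2}{tu}+\frac83\frac{t^2+u^2}{s^2}$ &
$\big(\frac83w-\frac{32}{27}\big)(1-2w)$\\ \hline
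\end{tabular}
\caption{Born helicity differences, with
$d\Delta\hat\sigma/d\hat t=\pi\Delta|M|^2/\shat^2$. Hats are omitted in the
table. The first two rows are to be multiplied by $\alpha\alpha_se_q^2$ and
the others by $\alpha_s^2$. The entry for $qq'$ also holds for $q\bar q'$.
The factor $1/2$ for identical final partons is included in $\Delta\omega$.}
\end{table}

\end{document}
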